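\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem*{prob}{Problem}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\wM}{\widetilde M}
\newcommand{\wN}{\widetilde N}
\newcommand{\Rsym}{\mathscr R_{\mathrm{symm}}}
\newcommand{\Wlead}{\operatorname{Wave}_0^{\mathrm{lead}}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
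\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\SingSupp}{SingSupp}

\begin{document}

\title{On the Poisson relation for split-rank symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sutton's theorem gives conditions under which every length of a closed geodesic is a singularity of the wave trace, for compact Lie groups and other compact symmetric spaces with even root multiplicities. We give a short proof. The sign with which a closed geodesic enters the leading wave invariant is a character of the integral lattice, and its value at $v$ is $(-1)^{\operatorname{Ric}(v,v)/2\pi^2}$. All three parts of the theorem follow from these two descriptions of the sign.

Two entries in the list of central quotients in Sutton's statement need correction. We prove the theorem with the corrected list and show that no entry of that list can be relaxed. The same argument shows that the Poisson relation is strict for a bi-invariant metric on $\operatorname{SO}(3)\times T^5$.
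\end{abstract}

\maketitle

\section{Introduction and Proof of the Main Theorem}

Let $(M,g)$ be a closed connected Riemannian manifold whose Laplacian has eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. Its \emph{wave trace} is the distribution $u_g(t)=\sum_k e^{-it\sqrt{\lambda_k}}$. Its \emph{length spectrum} is the set of lengths of its closed geodesics, constant ones included. Chazarain \cite{Ch} and Duistermaat and Guillemin \cite{DG} connected the two by the \emph{Poisson relation}
\[
\SingSupp u_g\subseteq\{\pm\tau:\tau\text{ belongs to the length spectrum}\}.
\]
When the two sides agree, the lengths can be read off from the eigenvalues.

\begin{prob}
For which compact symmetric spaces do the two sides agree?
\end{prob}

Equality holds for generic Riemannian metrics \cite{DG}, and for flat manifolds and homogeneous lens spaces \cite{Ci}. On a symmetric space of higher rank, several families of closed geodesics can share a length, and their contributions may cancel. Sutton \cite[Theorem~1.13]{Su} excluded this for a large class of such spaces. His proof, the only one we know, computes a function describing the Morse index modulo $4$ for each simple root system in turn, from tables of lattices. We replace these computations by one identity, Equation~\eqref{eq:sign}. All references to \cite{Su} are to the arXiv version, and none of its results is assumed here.

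\subsection{The Trace Formula}
Write $\Phi_t$ for the geodesic flow on the unit tangent bundle. A length $\tau>0$ is \emph{clean} if $\Fix(\Phi_\tau)$ is a finite disjoint union of closed connected submanifolds $\Theta$, and the vectors fixed by $d\Phi_\tau$ are exactly those tangent to these submanifolds. Let $D$ be the largest of their dimensions. By \cite[Theorem~4.5 and Section~6]{DG}, near a clean length $u_g(t)=\int\alpha(s)e^{-is(t-\tau)}\,ds$, where $\alpha$ has an expansion as $s\to+\infty$ in decreasing powers of $s$, starting with $s^{(D-1)/2}$. Up to a normalizing constant, the first coefficient is
\begin{equation}\label{eq:DG}
\Wlead(\tau)=(2\pi i)^{-(D-1)/2}\sum_{\dim\Theta=D}i^{-\sigma(\Theta)}\mu(\Theta).
\end{equation}
Here $\mu(\Theta)>0$, and $\sigma(\Theta)$ is the Morse index, in the free loop space, of the closed geodesics in $\Theta$. If this coefficient is non-zero, then $u_g$ is singular at $\tau$. Only positive periods need attention: $u_g(-t)=\overline{u_g(t)}$, and at $0$ the first coefficient is a non-zero multiple of the volume.

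\subsection{When Does the Wave Trace See Every Length?}
A compact symmetric space has the form
\begin{equation}\label{eq:type}
M=\Gamma\backslash(M_0\times\wM_1\times\cdots\times\wM_q),
\end{equation}
where $M_0$ is a torus, the $\wM_j$ are compact, irreducible and simply-connected, and $\Gamma$ is a finite subgroup of the center $M_0\times Z(\wM_1)\times\cdots\times Z(\wM_q)$. Let $\Gamma_j$ be the projection of $\Gamma$ to $Z(\wM_j)$. A symmetric metric is given by a flat metric on $M_0$ and a scale on each $\wM_j$. These metrics form an open cone $\Rsym(M)$ in a finite-dimensional vector space $\mathscr V$ of symmetric tensors. As in \cite{Su}, $\mathscr W_0(M)$ is the set of $g\in\Rsym(M)$ for which every length $\tau>0$ is clean and has $\Wlead(\tau)\ne0$.

The factor $\wM_j$ is \emph{split-rank} if all its restricted roots have even multiplicity. Compact simple Lie groups are the basic examples.

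\begin{dfn}\label{dfn:adm}
Let $\wN$ be a compact, irreducible, simply-connected split-rank space. The \emph{admissible} subgroups of $Z(\wN)$ are as follows.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l}
$\wN$ & admissible subgroups\\ \hline
$\SU(2m)$ & those of even index in $\Z_{2m}$\\
$\Spin(2m+1)$; $E_7$; $\Sp(m)$, $m\equiv1,2\bmod4$ & the trivial one\\
$\Spin(2m)$, $m\equiv2,3\bmod4$ & those trivial in $\SO(2m)$\\
$S^{4m+3}$, $m\ge1$ & the trivial one\\
any other & all
\end{tabular}
\end{center}
\end{dfn}

\begin{thm}[{cf.\ \cite[Theorem~1.13]{Su}}]\label{thm:main}
Let $M$ be as in \eqref{eq:type}, with $q\ge0$ and every $\wM_j$ split-rank.
\begin{enumerate}
\item The complement of $\mathscr W_0(M)$ in $\Rsym(M)$ lies in a countable union of hyperplanes. In particular, $\mathscr W_0(M)$ is residual.
\item $\mathscr W_0(M)=\Rsym(M)$ if
\begin{enumerate}
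\item $M$ is irreducible, or
\item each of $\Gamma_1,\dots,\Gamma_q$ is admissible, for instance if $\Gamma$ is trivial.
\end{enumerate}
\item $\mathscr W_0(M)$ contains every symmetric Einstein metric. If $M_0$ is trivial, these include all positive multiples of the metric defined by the Killing form.
\end{enumerate}
For $g\in\mathscr W_0(M)$ the Poisson relation is an equality, so the length spectrum of $g$ can be recovered from its Laplace spectrum.
\end{thm}

The theorem applies in particular to every compact connected Lie group with its bi-invariant metrics.

\begin{rem}\label{rem:correction}
Theorem~\ref{thm:main} contains Sutton's statement except at two points of (2b), where that statement is false.

First, for $\SU(2m)$ it allows every proper subgroup of the center, including those of odd index. The error is in \cite[Lemma~3.6(1)]{Su}, which requires the sum of the positive roots to be even on the integral lattice. For $\SU(6)/\Z_2$ this sum equals $9$ at the lattice vector $\frac12(1,1,1,-1,-1,-1)$. Second, it places no condition on the spheres $S^7,S^{11},\dots$, which are split-rank but are missing from the list of such spaces in \cite{Su}.

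The statement in \cite{Su} thus covers $(\SU(6)/\Z_2)\times T$ and $\R P^7\times T$ for every flat torus $T$. The next theorem gives counterexamples of both kinds, and shows that no subgroup can be added to Definition~\ref{dfn:adm}.
\end{rem}

\begin{thm}\label{thm:sharp}
Let $\wN$ be as in Definition~\ref{dfn:adm}, and let $N=C\backslash\wN$ carry a symmetric metric, where $C\le Z(\wN)$ is not admissible. Then there is a flat torus $T$ such that the wave trace of $N\times T$ is smooth near the length of some closed geodesic.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Write $M=G/K$, where $G$ is the identity component of the isometry group and $K$ is the stabilizer of a point $o$. Let $\fg=\fk\oplus\fp$ be the Cartan decomposition, identify $\fp$ with $T_oM$, and choose a maximal abelian subspace $\fa\subseteq\fp$. We use the following textbook facts \cite[Chapters~IV, V and VII]{He}.
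\begin{enumerate}
\item[(S1)] The geodesic with initial velocity $v\in\fp$ is $\gamma_v(t)=\exp(tv)\cdot o$. Parallel transport along it is induced by $\exp(tv)$, and $R(\,\cdot\,,v)v=-\ad(v)^2$ on $\fp$.
\item[(S2)] Every tangent vector is carried into $\fa$ by an element of $G$. The set $\Lambda=\{v\in\fa:\exp v\in K\}$ is a lattice, the \emph{integral lattice}.
\item[(S3)] There is an orthogonal splitting $\fp=\fa\oplus\bigoplus_{\beta>0}\fp_\beta$, indexed by the positive restricted roots $\beta\in\fa^*$, such that $-\ad(v)^2=\pi^2\beta(v)^2$ on $\fp_\beta$ for $v\in\fa$. The multiplicity of $\beta$ is $n_\beta=\dim\fp_\beta$.
\end{enumerate}
These data are the same for all $g\in\Rsym(M)$. So is the Ricci tensor, since it is unchanged when the factors are rescaled. Each factor is Einstein, so $\Ric\in\mathscr V$. Taking traces in (S1) and (S3) gives
\[
\Ric(v,v)=\pi^2\sum_{\beta>0}n_\beta\,\beta(v)^2\qquad(v\in\fa).
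\]

\begin{prop}[{cf.\ \cite{Zi}}]\label{prop:index}
On any compact symmetric space, the roots are integer-valued on $\Lambda$ and every length $\tau>0$ is clean. The components of $\Fix(\Phi_\tau)$ are the orbits $\Theta_v=G\cdot(v/\tau)$ with $v\in\Lambda$ and $|v|=\tau$, and
\[
\sigma(\Theta_v)+\dim\Theta_v=\dim M+\sum_{\beta>0}n_\beta|\beta(v)|.
\]
\end{prop}

This is proved in Section~\ref{sec:index}. Now suppose that every $n_\beta$ is even, and put $\rho=\sum_{\beta>0}\frac{n_\beta}2\beta$. Every integer $k$ satisfies $|k|\equiv k\equiv k^2\pmod 2$. Hence, for $v\in\Lambda$,
\begin{equation}\label{eq:sign}
\chi(v):=i^{-\sum_{\beta>0}n_\beta|\beta(v)|}=(-1)^{\rho(v)}=(-1)^{\Ric(v,v)/2\pi^2}.
\end{equation}
The middle expression shows that $\chi$ is a character of $\Lambda$. In Section~\ref{sec:center} we deduce the following lemma, which is needed only for (2b).

\begin{lem}\label{lem:center}
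If every $\Gamma_j$ is admissible, then $\chi=1$ on $\Lambda$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:index}, a component $\Theta_v$ of dimension $D$ enters \eqref{eq:DG} with the phase $i^{-\sigma(\Theta_v)}=i^{D-\dim M}\chi(v)$. The weights $\mu(\Theta_v)$ are positive. Therefore $g\in\mathscr W_0(M)$ as soon as
\begin{equation}\label{eq:criterion}
g(v,v)\neq g(w,w)\quad\text{for all }v,w\in\Lambda\text{ with }\chi(v)\ne\chi(w).
\end{equation}
By \eqref{eq:sign}, each such pair has $\Ric(v,v)\ne\Ric(w,w)$.

If $\Ric$ is a multiple of $g$, this gives \eqref{eq:criterion} at once. That proves (3), and also (2a), because irreducible symmetric spaces are Einstein.

In general, for each such pair the linear functional $g\mapsto g(v,v)-g(w,w)$ on $\mathscr V$ is non-zero at $\Ric$, so its kernel is a hyperplane. There are countably many pairs, and \eqref{eq:criterion} holds off these hyperplanes. That proves (1).

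In case (2b) there are no such pairs, by Lemma~\ref{lem:center}. The last assertion follows from the trace formula.
\end{proof}

\subsection{Concluding Remarks}
The plan of comparing the phases in \eqref{eq:DG} is Sutton's. So are three ingredients: the parity of $k^2-k$, which he combines with the Killing form to obtain (3); the removal of countably many coincidences of lengths in (1); and the evenness of $\rho$ on co-roots. Proposition~\ref{prop:index} goes back to Ziller \cite{Zi}, and we prove it for completeness.

The simplification is that \eqref{eq:sign} does not involve the metric. Parts (1), (2a) and (3) then follow together, with no classification and no need to track the lengths of the components of a geodesic. Part (2b) is stated in terms of the classification, but since $\chi$ is a character it requires only three values of $\rho$. This replaces Section~3 and Appendix~A of \cite{Su}. The proof also gives $\mathscr W_0(M)=\Rsym(M)$ whenever $\chi=1$ on $\Lambda$. An example outside (2) is $\SO(4)$.

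We know of no earlier closed manifold for which the Poisson relation on functions is strict. Koval and Vig \cite{KV} obtain cancellation to any finite order for convex planar domains, and Miatello and Rossetti \cite{MR} exhibit a length that is missed by the wave trace on $2$-forms of a flat manifold. Theorem~\ref{thm:sharp} does not decide whether isospectral manifolds can have different length spectra.

\medskip
\noindent\textbf{Structure of the Paper.}
Sections~\ref{sec:index} and~\ref{sec:center} complete the proof of Theorem~\ref{thm:main}. Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}; it serves only to justify the corrections in Remark~\ref{rem:correction}.

\section{Counting the Index and the Nullity Together}\label{sec:index}

Along a closed geodesic of a symmetric space, the second variation has constant coefficients and can be diagonalized by Fourier series.

\begin{proof}[Proof of Proposition~\ref{prop:index}]
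For $v\in\fa$, the geodesic $\gamma_v$ has period $1$ exactly when $v\in\Lambda$. By (S2), $\Fix(\Phi_\tau)$ is therefore the union of the finitely many orbits $\Theta_v$. These are closed connected submanifolds, and any two are equal or disjoint.

Fix $v\in\Lambda$ with $|v|=\tau$. Choose an orthonormal basis $X_1,\dots,X_n$ of $\fp$ with $\ad(v)^2X_a=-\pi^2k_a^2X_a$ and $k_a\ge0$. By (S3), the $k_a$ are the numbers $|\beta(v)|$, each repeated $n_\beta$ times, together with $\dim\fa$ zeros. If $k_a=0$, then $[v,X_a]=0$ because $G$ is compact. If $k_a>0$, then $Y_a=[v,X_a]/(\pi k_a)$ is a non-zero element of $\fk$, and
\begin{equation}\label{eq:rotation}
\begin{aligned}
\Ad(\exp(-tv))X_a&=\cos(\pi k_at)X_a-\sin(\pi k_at)Y_a,\\
\Ad(\exp(-tv))Y_a&=\sin(\pi k_at)X_a+\cos(\pi k_at)Y_a.
\end{aligned}
\end{equation}
Since $\exp v$ lies in $K$, it preserves $\fp$. Taking $t=1$, we see that each $k_a$ is an integer and that $\exp v$ acts on $X_a$ by $(-1)^{k_a}$.

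In the parallel frame determined by the $X_a$, a periodic vector field along $\gamma_v$ thus has components with $f_a(t+1)=(-1)^{k_a}f_a(t)$. By (S1), the second variation of energy is
\[
\sum_a\int_0^1\bigl(f_a'(t)^2-\pi^2k_a^2f_a(t)^2\bigr)\,dt.
\]
After complexification, the $a$-th summand is diagonal in the basis $e^{i\pi mt}$, $m\in k_a+2\Z$, with eigenvalues $\pi^2(m^2-k_a^2)$. Exactly $k_a+1$ of these are non-positive, namely those with $m=-k_a,-k_a+2,\dots,k_a$. Hence
\[
\text{index}+\text{nullity}=\sum_a(k_a+1)=\dim M+\sum_{\beta>0}n_\beta|\beta(v)|.
\]

The null space is the space of periodic Jacobi fields, and it is spanned by the fields $\cos(\pi k_at)X_a$ and $\sin(\pi k_at)X_a$. In our frame, the Killing field of $Z\in\fg$ restricts to the $\fp$-component of $\Ad(\exp(-tv))Z$. By \eqref{eq:rotation}, every periodic Jacobi field is therefore the restriction of a Killing field; the converse is clear. Periodic Jacobi fields correspond to vectors fixed by $d\Phi_\tau$ at $v/\tau$, and restrictions of Killing fields correspond to vectors tangent to the orbit $\Theta_v$. So $\tau$ is clean and the nullity equals $\dim\Theta_v$.
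\end{proof}

\section{The Sign as a Character of the Center}\label{sec:center}

We recall two classical results about a compact, irreducible, simply-connected symmetric space $\wN$. First, its center is the quotient of the lattice $\{v\in\fa:\beta(v)\in\Z\text{ for all }\beta\}$ by the lattice generated by the co-roots $\check\alpha$, and the class of $v$ moves $o$ to $\gamma_v(1)$ \cite[Chapter~VI]{Lo}. Here $\check\alpha\perp\ker\alpha$ and $\alpha(\check\alpha)=2$. Second, the split-rank spaces $\wN$ are the simple Lie groups, $S^{2m+1}$, $\SU(2m)/\Sp(m)$ and $E_6/F_4$. Their restricted root systems are reduced, with all multiplicities equal to $2$, $2m$, $4$ and $8$ respectively (\cite{Ar}; see also \cite[Chapter~X]{He}).

Let $\wN$ be split-rank. The reflection $s_\alpha$ in a simple root permutes the other positive roots and preserves multiplicities, so $\rho\circ s_\alpha=\rho-n_\alpha\alpha$. Evaluating at $\check\alpha$ gives $\rho(\check\alpha)=n_\alpha$, which is even. The simple co-roots generate the co-root lattice, so $(-1)^{\rho}$ descends to a character
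\[
\chi_{\wN}\colon Z(\wN)\to\{\pm1\}.
\]

\begin{proof}[Proof of Lemma~\ref{lem:center}]
If $v=(v_0,\dots,v_q)\in\Lambda$, then for $j\ge1$ the class of $v_j$ lies in $\Gamma_j$, and $\chi(v)=\prod_{j\ge1}\chi_{\wM_j}(v_j)$. It therefore suffices to show that $\chi_{\wN}$ is trivial on admissible subgroups.

The character is trivial on squares. This settles trivial subgroups, subgroups of even index in $\Z_{2m}$, and the groups $\SU(2m+1)$, $E_6$, $E_8$, $F_4$, $G_2$, whose centers have odd order. The character is identically $1$ when $4$ divides the multiplicities. This settles $S^{4m+1}$, $\SU(2m)/\Sp(m)$ and $E_6/F_4$.

Only $\Sp(m)$ and $\Spin(2m)$ remain. Their positive roots on $\R^m$ are $x_a\pm x_b$ for $a<b$, together with $2x_a$ in the case of $\Sp(m)$. Put $h=(\frac12,\dots,\frac12)$ and $e=(1,0,\dots,0)$. The center of $\Sp(m)$ is generated by $h$. That of $\Spin(2m)$ is generated by $h$ and $e$, and $e$ generates the kernel of $\Spin(2m)\to\SO(2m)$. Summing the roots gives
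\begin{equation}\label{eq:values}
\Sp(m)\colon\ \rho(h)=\tbinom{m+1}2;\qquad
\Spin(2m)\colon\ \rho(h)=\tbinom m2,\quad\rho(e)=2m-2.
\end{equation}
The first number is even for $m\equiv0,3\pmod4$, the second for $m\equiv0,1\pmod4$, and the third always.
\end{proof}

\section{Lengths at Which the Wave Trace is Smooth}\label{sec:sharp}

Throughout this section $N$ is as in Theorem~\ref{thm:sharp}, and $\fa$, $\Lambda$, $\rho$ and $\chi$ refer to $N$. We use a torus to bring geodesics of opposite signs to a common length, in proportions that make their contributions cancel exactly.

\subsection{The Sign and the Spectrum of $N$}
We first check that $\chi\ne1$ on $\Lambda$, that is, $\chi_{\wN}\ne1$ on $C$. For $\Sp(m)$ and $\Spin(2m)$ this follows from \eqref{eq:values}. In the other cases the center is cyclic and $C$ has odd index. It then suffices to find one $v$ on which the roots are integral and $\rho$ is odd:
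\begin{itemize}
\item for $\SU(2m)$ and $\Spin(2m+1)$, the first fundamental co-weight has $\rho(v)=2m-1$;
\item for $E_7$, the minuscule co-weight vanishes on the $36$ positive roots of $E_6$ and equals $1$ on the other $27$, so $\rho(v)=27$;
\item for $S^{4m+3}$, the vector with $\beta(v)=1$ has $\rho(v)=2m+1$.
\end{itemize}

Next, let $\Lambda^*=\{\xi\in\fa^*:\xi(\Lambda)\subseteq2\pi\Z\}$ and $c=\pi^2|\rho|^2$. There is a polynomial $P$ on $\fa^*$ such that the eigenvalues of $N$ satisfy
\begin{equation}\label{eq:spectrum}
\sum_kf(\lambda_k)=\sum_{\xi\in\pi\rho+\Lambda^*}P(\xi)\,f(|\xi|^2-c)
\end{equation}
for every function $f$ on $\R$ that decreases rapidly at $+\infty$. Indeed, $N$ is a Lie group or a real projective space of odd dimension.

For a group, the roots in the sense of Lie theory are the $2\pi\beta$, and half the sum of the positive ones is $\pi\rho$. The Peter--Weyl theorem and Weyl's dimension formula \cite{BtD} give \eqref{eq:spectrum} with
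\[
P(\xi)=\frac1{|W|}\prod_{\beta>0}\frac{\langle\xi,\beta\rangle^2}{\langle\pi\rho,\beta\rangle^2},
\]
because the Weyl group $W$ preserves $P$ and $\pi\rho+\Lambda^*$, and $P$ vanishes on the walls.

For $\R P^{2m+1}$, scaled to curvature $1$, we have $\pi\rho+\Lambda^*=m+2\Z$. Spherical harmonics of even degree $l$ have eigenvalue $(l+m)^2-m^2$ and multiplicity $2P(l+m)$, where $P(\xi)=\frac1{(2m)!}\prod_{j=0}^{m-1}(\xi^2-j^2)$. This again gives \eqref{eq:spectrum}.

\subsection{Choosing the Torus}

\begin{lem}\label{lem:torus}
There are a Euclidean lattice $L\subset\R^d$ and a number $\tau>0$ such that $\Sigma=\{(v,y)\in\Lambda\oplus L:|v|^2+|y|^2=\tau^2\}$ is non-empty and
\begin{equation}\label{eq:moments}
\sum_{(v,y)\in\Sigma}\chi(v)Q(v)=0
\end{equation}
for every polynomial $Q$ on $\fa$ with $\deg Q\le\deg P$.
\end{lem}

\begin{proof}
Let $V$ be the space of real polynomials of degree at most $\deg P$. For $s\in A:=\{|v|^2:v\in\Lambda\}$, define $p_s\in V^*$ by $p_s(Q)=\sum_{v\in\Lambda,\,|v|^2=s}\chi(v)Q(v)$. Then
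\begin{equation}\label{eq:Abel}
\sum_{s\in A}e^{-\varepsilon s}p_s(Q)=\sum_{v\in\Lambda}\chi(v)Q(v)e^{-\varepsilon|v|^2}\longrightarrow0\qquad(\varepsilon\downarrow0).
\end{equation}
To see this, apply Poisson summation. The dual sum runs over $\xi\in\pi\rho+\Lambda^*$, which omits $0$ because $\chi\ne1$. Its terms are $e^{-|\xi|^2/4\varepsilon}$ times a fixed polynomial in $\xi$ and $\varepsilon^{-1/2}$.

Suppose that $0$ were not in the convex hull of the $p_s$. Separating it from this hull inside the span of the $p_s$, we would obtain $Q\in V$ with $p_s(Q)\ge0$ for all $s$ and $p_s(Q)>0$ for some $s$. This contradicts \eqref{eq:Abel}. Hence $\sum_{s\in S}w_sp_s=0$ for a non-empty finite set $S\subset A$ and some $w_s>0$. The $p_s$ are integer-valued on monomials in lattice coordinates. So the $w_s$ can be chosen rational, and then integral.

Choose $\tau^2>\max S$ outside the $\Q$-span of $A$, which is countable, and let $L$ be the orthogonal sum
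\[
L=\bigoplus_{s\in S}\sqrt{\tau^2-s}\;\Z^{w_s}.
\]
A point of $\Sigma$ is a solution of $|v|^2+\sum_s(\tau^2-s)|z_s|^2=\tau^2$ with $v\in\Lambda$ and $z_s\in\Z^{w_s}$. Our choice of $\tau$ forces $\sum_s|z_s|^2=1$. Thus, for some $s\in S$, the vector $y$ is one of the $2w_s$ shortest vectors in the $s$-th summand, and $|v|^2=s$. Conversely, all such pairs lie in $\Sigma$. The left side of \eqref{eq:moments} is therefore $2\sum_sw_sp_s(Q)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}
We apply Poisson summation to \eqref{eq:spectrum}, as is classical for the heat equation on a compact Lie group (see, e.g., \cite{Ur}).

\begin{proof}
Take $L$ and $\tau$ from Lemma~\ref{lem:torus}, and put $T=\R^d/L$. Since $\Sigma$ is non-empty, $N\times T$ has a closed geodesic of length $\tau$. Let $u$ be the wave trace of $N\times T$.

On the Euclidean space $\fa\oplus\R^d$, let $E(t,x)$ be the inverse Fourier transform in $\zeta$ of $\cos\bigl(t\sqrt{|\zeta|^2-c}\,\bigr)$. It solves $(\partial_t^2-\sum_a\partial_{x_a}^2-c)E=0$ with Cauchy data $(\delta_0,0)$. Hence it is radial in $x$, supported in $|x|\le|t|$, and smooth off the cone $|x|=|t|$.

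For $\varphi\in C_c^\infty(\R)$, put $f(\lambda)=\int\varphi(t)\cos(t\sqrt\lambda)\,dt$ and $E_\varphi=\int\varphi(t)E(t,\cdot)\,dt$. Then $E_\varphi$ is a radial Schwartz function with Fourier transform $f(|\zeta|^2-c)$. Formula \eqref{eq:spectrum} extends to $N\times T$, with the lattice $\Lambda\oplus L$ and the same $P$ and $\rho$. Since $e^{-i\pi\rho(v)}=\chi(v)$, Poisson summation gives
\begin{equation}\label{eq:exact}
\langle\operatorname{Re}u,\varphi\rangle=\operatorname{covol}(\Lambda\oplus L)\sum_{x=(v,y)\in\Lambda\oplus L}\chi(v)\,\bigl(P(-i\partial_v)E_\varphi\bigr)(x).
\end{equation}

Near the sphere $|x|=\tau$, the function $E_\varphi$ is a smooth function of $|v|^2+|y|^2$. By the chain rule, the restriction of $P(-i\partial_v)E_\varphi$ to this sphere is a polynomial in $v$ of degree at most $\deg P$. By \eqref{eq:moments}, the terms of \eqref{eq:exact} with $|x|=\tau$ add up to zero for every $\varphi$.

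Let $I$ be a bounded open interval around $\tau$ that contains no other value of $|x|$ on $\Lambda\oplus L$, and let $\varphi$ be supported in $I$. The terms with $|x|>\tau$ vanish. Each of the finitely many terms with $|x|<\tau$ is the integral of $\varphi$ against a smooth function. Hence $u+\bar u$ is smooth on $I$.

Finally, let $\psi\in C_c^\infty(I)$. The Fourier transform of $\psi u$ is $\sum_k\hat\psi(s+\sqrt{\lambda_k})$, which decreases rapidly as $s\to+\infty$. Likewise, that of $\psi\bar u$ decreases rapidly as $s\to-\infty$. Their sum decreases rapidly in both directions, so each of them does. Thus $u$ is smooth on $I$.
\end{proof}

\begin{exa}
The proof applies to any $L$ and $\tau$ that satisfy the conclusion of Lemma~\ref{lem:torus}. Scale $N=\SO(3)$ so that $\Lambda=\Z$. Then $\chi(v)=(-1)^v$ and $\deg P=2$. Take
\[
L=2\Z^3\oplus\sqrt3\,\Z^2,\qquad\tau=2.
\]
The numbers of points of $\Sigma$ above $v=-2,-1,0,1,2$ are $1,4,6,4,1$. The left side of \eqref{eq:moments} is thus a fourth difference of a quadratic polynomial, and vanishes. So $\SO(3)\times(\R^5/L)$ has closed geodesics of length $2$, while its wave trace is smooth near $t=2$.

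For $\R P^7$ with $\Lambda=\Z$ we have $\deg P=6$. An eighth difference supplies the weights $w_s=70,56,28,8,1$ at $s=0,1,4,9,16$, and one may take any irrational $\tau^2>16$. This gives an explicit counterexample to the uncorrected form of Theorem~\ref{thm:main}(2b).
\end{exa}

\end{document}
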